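# Chiral superconductor, chiral insulator and a double transition in the one-dimensional frustrated quantum XY model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ladder of Josephson junctions at half a flux quantum per plaquette is studied at zero temperature by rigorous methods. Its path integral is shown to be exactly a ferromagnetic XY-Ising model with annealed couplings. For every ratio $E_x/E_y$ of interchain to intrachain coupling, the ground state at small charging energy has long-range chiral order and algebraic phase correlations. If $E_x<E_y/2$ and the interchain capacitance is large, a chiral insulator lies between this superconductor and the ordinary insulator. The chiral and superconductor-insulator transitions are then distinct. The number of transitions without interchain capacitance is not determined.

---

A fully frustrated Josephson-junction array can order in two ways. Its phases can become coherent, and its plaquette currents can form a staggered pattern of chiralities. Whether the two orders disappear together has long been debated [1,2]. The simplest quantum system that poses the question is a ladder,

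$$
H=\sum_j\Big[\frac{E_c}{4}(n_j^++n_j^-)^2+\frac{E_c}{4\kappa}(n_j^+-n_j^-)^2\Big]
-E_y\sum_{j,\pm}\cos(\theta_j^\pm-\theta_{j+1}^\pm)-E_x\sum_j(-1)^j\cos(\theta_j^+-\theta_j^-). \tag{1}
$$

Here $\theta_j^\pm$ are the phases on the two legs and $n_j^\pm=-i\,\partial/\partial\theta_j^\pm$. The ladder is a ring with an even number $L$ of rungs. If each grain has capacitance $C$ to ground and each rung has capacitance $C_x$, then $E_c=4e^2/C$ and $\kappa=1+2C_x/C$. The shift $\theta_j^-\to\theta_j^-+\pi j$ gives the translation-invariant gauge, with uniform rungs and leg couplings $\pm E_y$. For $\kappa=1$ this is the one-dimensional frustrated quantum XY model of Granato [3]. We write $\alpha=(E_y/E_c)^{1/2}$ and $r=E_x/E_y$.

Granato related this model to the classical XY-Ising model [1] through an effective action. His Monte Carlo data on small systems indicated one transition at $r=1$ and two at $r=3$. Dhar *et al.* [4] later found two transitions at $r=1$ as well, with a narrow chiral Mott insulator between them. Related boson ladders have been treated numerically, by perturbation theory and by bosonization [5], and chains coupled by a large capacitance were considered in Ref. [6]. To our knowledge, neither the chiral superconductor nor the chiral insulator of Eq. (1) has been proved to exist. The frustration prevents a direct use of the inequalities behind the known proofs of Kosterlitz-Thouless phases.

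In this work we prove that both phases exist. Imaginary time $t$ is measured in units of $(E_cE_y)^{-1/2}$. For $x=(j,t)$ let $|x|=|j|+|t|$, and define the time-ordered ground-state correlations

$$
G(x)=\langle e^{i\theta^+_0}e^{-i\theta^+_x}\rangle,\qquad K(x)=\langle\chi_0\chi_x\rangle,\qquad \chi_j=\sin(\theta_j^+-\theta_j^-).
$$

The chirality $\chi_j$ is the staggered current through rung $j$. All bounds refer to the limit $L\to\infty$ at fixed $x$, taken as a lim inf or lim sup as appropriate.

**Theorem.** *Let $r>0$ and $\kappa\ge1$.*

*(i) If $\alpha^2<1/16$, then $|G(x)|\le Ce^{-m|x|}$ with $m>0$. The same holds for the correlation of any charged operator $f(\theta^+-\theta^-)e^{iq\theta^+}$, with $f$ bounded and $q$ a nonzero integer.*

*(ii) There is an absolute constant $c_0>0$ such that, if $\alpha^2\le c_0/[\kappa(1+r)]$, the spectrum has a gap uniform in $L$ and $K(j,0)$ decays exponentially.*

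*(iii) There is $\alpha_1(r,\kappa)<\infty$ such that, for $\alpha\ge\alpha_1$ and $x\in\mathbb Z^2\setminus\{0\}$,*

$$
K(x)\ge c>0,\qquad \frac{c}{|x|}\le G(x)\le \frac{C}{|x|^{c'/\alpha}},
$$

*with $c'>0$. The gap closes as $L\to\infty$.*

*(iv) For any compact set of values of $\alpha$ with $\alpha^2>r/8$ there is $\kappa_0$ such that $K(x)\ge c>0$ on that set whenever $\kappa\ge\kappa_0$.*

Let $\alpha_\chi$ be the infimum of the couplings with long-range chiral order, and $\alpha_s$ the infimum of those at which $G$ fails to decay exponentially. By (i)–(iii), both are positive and finite for all $r$ and $\kappa$, including the model of Ref. [3]. Parts (i) and (iv) give the double transition.

**Corollary.** *For $r<1/2$,*

$$
\limsup_{\kappa\to\infty}\alpha_\chi^2\le \frac r8<\frac1{16}\le\alpha_s^2 .
$$

*Every compact subinterval of $r/8<\alpha^2<1/16$ consists of chiral insulators once $\kappa$ is large enough.*

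We begin with the exact relation to the XY-Ising model. Put $\theta^\pm=\varphi\pm\psi$. For finite $L$ the ground state is unique and positive, so its correlations are limits of averages over paths on a long time interval with free ends. In the reference measure $\mathbb E_0$, the $\varphi_j$ and $\psi_j$ are independent stationary Brownian motions on the circle, with actions $\alpha\int\dot\varphi^2$ and $\alpha\kappa\int\dot\psi^2$. We call the coefficient of such an action its stiffness. The paths have weight $e^{S+U}$, where

$$
S=2\alpha\sum_j\int\cos(\varphi_j-\varphi_{j+1})\cos(\psi_j-\psi_{j+1})\,dt,\qquad
U=\alpha r\sum_j(-1)^j\int\cos2\psi_j\,dt. \tag{2}
$$

Now separate moduli from signs, as is done for classical two-component spins [7]:

$$
\cos\psi=\mu a,\qquad \sin\psi=\nu b,\qquad a=\cos\omega,\qquad b=\sin\omega,
$$

with $\mu,\nu=\pm1$ and $\omega\in[0,\pi/2]$. Under $\mathbb E_0$, $\omega_j$ is a reflected Brownian motion. Given $\omega_j$, the sign $\mu_j$ is constant between zeros of $a_j$, and $\nu_j$ is constant between zeros of $b_j$. These constants are independent and uniform, because an excursion can be reflected by $\psi\to\pi-\psi$ or $\psi\to-\psi$ without changing the Wiener measure.

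The frustrating term $U$ depends only on $\omega$. With $\sigma=\mu\nu$ and $e^{i\Theta}=\mu e^{i\varphi}$, the remaining term is

$$
\begin{aligned}
S&=\sum_j\int(A_j\mu_j\mu_{j+1}+B_j\nu_j\nu_{j+1})\cos(\varphi_j-\varphi_{j+1})\,dt\\
&=\sum_j\int(A_j+B_j\sigma_j\sigma_{j+1})\cos(\Theta_j-\Theta_{j+1})\,dt,
\end{aligned}\tag{3}
$$

where $A_j=2\alpha a_ja_{j+1}\ge0$ and $B_j=2\alpha b_jb_{j+1}\ge0$. Thus, given $\omega$, the ladder is exactly a ferromagnetic XY-Ising model. Let $\langle\cdot\rangle_\omega$ denote its averages. Then

$$
G(x)=\mathbb E\big\langle(a_0a_x\mu_0\mu_x+b_0b_x\nu_0\nu_x)\cos(\varphi_0-\varphi_x)\big\rangle_\omega,\qquad
K(x)=4\,\mathbb E\big[a_0b_0a_xb_x\langle\sigma_0\sigma_x\rangle_\omega\big], \tag{4}
$$

where $\mathbb E$ averages over $\omega$ with weight $e^UZ(\omega)$, and $Z(\omega)=\mathbb E_0[e^S\,|\,\omega]$.

Ginibre's inequalities [8] apply to Eq. (3). Products of signs with cosines of integer combinations of angles have nonnegative averages and are positively correlated. This extends to Brownian lines, which are limits of chains with cosine couplings [9]. Each of the following operations can therefore only lower such an average:

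- reducing a coupling or a stiffness;
- untying two variables that were constrained to be equal;
- splitting a Brownian line into strands that share its stiffness and are tied only at chosen times.

The last operation is used in a similar way in Ref. [10].

**Proof of (i) and (ii).** Given the whole path $\psi$, the $\varphi_j$ form a rotor chain with real couplings of modulus at most $2\alpha$. By the comparison form of Ginibre's inequality [8],

$$
|\langle e^{iq(\varphi_0-\varphi_x)}\rangle_\psi|\le\Gamma_q(x),
$$

where $\Gamma_q$ is the same correlation in the chain with all couplings equal to $2\alpha$.

Moreover $\Gamma_q\le\Gamma_1$. To see this, take two angles in $[0,\pi]$, condition on the distances of all spins from their bisecting axis, and apply Griffiths' inequality to the remaining signs. This shows that the even density of $\varphi_0-\varphi_x$ is nonincreasing on $[0,\pi]$. It is therefore a mixture of uniform laws on intervals $[-h,h]$, and $|\sin qh|\le|q|\sin h$.

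For plane rotors, the Lieb-Rivasseau inequality [11] states that $\langle uv\rangle\le\sum_w\langle uw\rangle_{\rm in}\langle wv\rangle$. Here $w$ runs over a set separating $u$ from $v$, and "in" retains only the bonds on the side of $u$. We take for the inside the time line through $u=(j,t)$, ended at $v$ if $v$ lies on it, together with the bonds leaving it. A free line has correlation $g(t)=e^{-|t|/4\alpha}$, and each outgoing bond contributes $\alpha\,dt'$. Hence

$$
\Gamma_1(u,v)\le \delta_{jj_v}\,g(t-t_v)+\alpha\sum_\pm\int g(t-t')\,\Gamma_1\big((j\pm1,t'),v\big)\,dt'. \tag{5}
$$

The kernel has total mass $16\alpha^2$. If this is less than one, it remains so after multiplication by $e^{m(1+|t-t'|)}$ for small $m$. Iteration gives (i).

For (ii) we use the translation-invariant gauge. The charging term of a rung has a unique ground state and a gap of at least $E_c/2\kappa$. The Josephson terms have norm at most $2E_y+E_x$ per rung. Yarotsky's theorem [12] gives a uniform gap and exponential clustering when the ratio of these two energies is below an absolute constant. Since $\langle\chi_j\rangle=0$ by time reversal, (ii) follows. ∎

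To obtain order we must show that $a$ and $b$ are simultaneously bounded below on most of space-time. This is where the rung coupling is essential. Given $a_*>0$, call the cell $Q_{jk}=\{j,j+1\}\times[k,k+1]$ *good* if $a,b\ge a_*$ throughout it.

**Lemma 1.** *For each $r>0$ and $\kappa\ge1$ there are $a_*>0$ and $R<\infty$ with the following property. For every $\varepsilon>0$ and all sufficiently large $\alpha$, a cell is good with probability at least $1-\varepsilon$, conditionally on any values of $\omega$ at distance greater than $R$ from it. This is uniform in the size of the system.*

*Proof.* Place the cell in the interior of a block $\Lambda=\{1,\dots,\ell\}\times(0,T)$. The boundary data of the block are the paths $\omega_0,\omega_{\ell+1}$ on $[0,T]$ and the values $\omega_j(0),\omega_j(T)$. The relevant classical action is

$$
I(\omega)=\sum_{j=1}^{\ell}\int_0^T\big[\kappa\dot\omega_j^2-r(-1)^j\cos2\omega_j\big]dt-2\sum_{j=0}^{\ell}\int_0^T\cos(\omega_j-\omega_{j+1})\,dt. \tag{6}
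$$

The argument is the same for either sign of the staggering.

*Step 1: minimizers avoid $0$ and $\pi/2$.* Folding a real path into $[0,\pi/2]$ does not increase $I$. A minimizer with given continuous boundary data is therefore also an unconstrained minimizer, and it satisfies

$$
\kappa\ddot\omega_j=r(-1)^j\sin2\omega_j+\sum_\pm\sin(\omega_j-\omega_{j\pm1})\le(2r+2)\,\omega_j. \tag{7}
$$

Suppose $\omega_j$ vanishes at an interior time. Then $\dot\omega_j$ vanishes there too, and Gronwall's inequality gives $\omega_j\equiv0$. Equation (7) then forces $\omega_{j\pm1}\equiv0$. Thus $\omega\equiv0$ on the whole block and its boundary.

The second variation at that configuration is

$$
\sum_j\int\big[\kappa\dot u_j^2+2r(-1)^ju_j^2+(u_j-u_{j+1})^2\big]dt .
$$

Take $u_j(t)=[1-\tfrac r2(-1)^j]\,f(j/\ell,t/T)$, with $f\not\equiv0$ smooth and compactly supported in the open unit square. For large $\ell=T$ the second variation is $-r^2\ell T\int f^2+o(\ell T)<0$, which contradicts minimality. The value $\pi/2$ is excluded in the same way by the substitution $\omega\to\pi/2-\omega$, $r\to-r$. We fix $\ell$ and $T$ accordingly.

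*Step 2: the boundary data are almost confined to a compact set.* Enlarge $\Lambda$ by one unit on each side, and condition on $\varphi$ everywhere and on $\psi$ outside the enlarged block. Inside it, the law of $\psi$ has density at most $e^{C\alpha}$ relative to independent Brownian bridges, with $C$ independent of the conditioning.

Let $\mathcal K$ be the set of boundary data obtained from paths in the enlarged block with $\sum_j\int\dot\omega_j^2\le M$. It is compact in the uniform norm. Fix $M$ large compared with $C$. By Schilder's theorem [13], for every $\delta>0$ the data lie within $\delta$ of $\mathcal K$ with probability tending to one as $\alpha\to\infty$, uniformly in the conditioning.

The minimizers belonging to data in $\mathcal K$ also form a compact set. They are bounded in $H^1$. A limit of minimizers is a minimizer, because $I$ is lower semicontinuous and the endpoints of a competitor can be adjusted by a small linear function. By Step 1 we may therefore choose $a_*>0$ so that all these minimizers have $a,b\ge2a_*$ on the cell.

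*Step 3: the conditional law is governed by $I$.* Write $S=S_\Lambda+S'$, where $S_\Lambda$ contains the bonds $0\le j\le\ell$ at times in $[0,T]$. Let $Y(\omega)=\mathbb E_0[e^{S'}|\,\omega]$ and

$$
\bar S(\omega)=2\alpha\sum_{j=0}^\ell\int_0^T\cos(\omega_j-\omega_{j+1})\,dt .
$$

Since $S_\Lambda\le\bar S$, and by Ginibre's inequality,

$$
Y\,\mathbb E_0[e^{S_\Lambda}|\,\omega]\le Z\le Y e^{\bar S}. \tag{8}
$$

The values of $\omega$ inside $\Lambda$ affect $Y$ only by deciding whether $\mu_j(0)$ is tied to $\mu_j(T)$, and likewise for $\nu_j$. Each tie multiplies $Y$ by a factor $1+\langle\mu\mu'\rangle$ or $1+\langle\nu\nu'\rangle$, which lies in $[1,2]$. So $Y$ varies by at most a factor $4^\ell$ when the interior of the block is changed.

Suppose next that $\omega_0,\dots,\omega_{\ell+1}$ each oscillate by at most $\delta$ on each of $n$ intervals partitioning $[0,T]$. On such an interval, $a_j$ has no zero if it anywhere exceeds $\delta$, and the same holds for $b_j$. With $\mathbb E_0$-probability at least $4^{-n(\ell+2)}$, therefore, $\mu=1$ wherever $a>\delta$ and $\nu=1$ wherever $b>\delta$. Independently, $|\varphi|\le\delta$ on all these lines with a probability bounded below uniformly in $\alpha\ge1$. On both events $S_\Lambda\ge\bar S-C\delta\alpha$.

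Given $\omega$ outside $\Lambda$, the law of $\omega$ inside thus has a density proportional to $De^{\bar S+U}$ relative to reflected Brownian bridges. The factor $D$ satisfies

$$
D\le4^\ell\ \text{ always},\qquad D\ge c(n,\delta)\,e^{-C\delta\alpha}\ \text{ on the regular paths just described}. \tag{9}
$$

Now let $\alpha\to\infty$ along a sequence of exterior configurations whose boundary data converge to a point of $\mathcal K$. For every $\delta$, a small neighborhood of a minimizer is regular for some fixed $n$. Schilder's theorem and Eq. (9) then give

$$
\limsup\ \alpha^{-1}\ln \mathbb P(\text{cell not good})\le-\Big(\inf_F I-\min I\Big)+C\delta,
$$

where $F$ is the closed set of paths on which $a$ or $b$ is at most $a_*$ somewhere in the cell. The bracket is positive by the choice of $a_*$, and $\delta$ is arbitrary. So this conditional probability tends to zero.

If the lemma failed along a sequence $\alpha\to\infty$, Step 2 would supply exterior configurations with data approaching $\mathcal K$ and with failure probability at least $\varepsilon/2$. A convergent subsequence would contradict the last estimate. ∎

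Assign to $Q_{jk}$ the two edges of $\mathbb Z^2$ that run from $(j,k)$ to $(j+1,k)$ and to $(j,k+1)$, and call them good when the cell is good. A binary field whose conditional probabilities, given all sites beyond a fixed range, are close enough to one dominates a product measure of any prescribed density below one [14]. Lemma 1 therefore yields:

**(P)** *For every $p<1$ and all sufficiently large $\alpha$, the good edges stochastically dominate independent bond percolation of density $p$.*

**Proof of the chiral order in (iii).** Fix $\omega$. Delete the couplings in bad cells, and lower $A$ and $B$ to $2\alpha a_*^2$ in good cells. Keep the ties between signs at successive integer times only on good edges. In each unit time interval, split every $\varphi$ line into two completely untied strands of stiffness $\alpha/2$, one for each adjacent cell.

The signs are constant in time within a good cell. Integrating out its two strands gives the factor $1$ if $\sigma_j\ne\sigma_{j+1}$. If $\sigma_j=\sigma_{j+1}$ it gives

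$$
F_\alpha=\mathbb E_0\exp\Big(4\alpha a_*^2\int_0^1\cos\vartheta_t\,dt\Big),
$$

where $\vartheta$ is the difference of the strands. Restricting to $|\vartheta|\le1$ shows that $F_\alpha\to\infty$ as $\alpha\to\infty$.

What remains is a ferromagnetic Ising model on the good edges. In its random-cluster representation, each good edge is open with conditional probability at least $(F_\alpha-1)/(F_\alpha+1)$. By (P), the points $0$ and $x$ are connected with probability at least $1/2$ for large $\alpha$. If they are connected, both lie in good cells. Equation (4) gives $K(x)\ge2a_*^4$. ∎

For the phase correlations we compare with the Villain model, whose edge weight is

$$
v_s(\theta)=\sum_k e^{-sk^2/2}e^{ik\theta}.
$$

Let $G^V_s$ be its two-point function on $\mathbb Z^2$, obtained as the limit of boxes with free boundary conditions. For sufficiently small $s$ it is known that $G^V_s(x)\ge c/|x|$ [15].

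Call an even, smooth, positive weight $w$ with mean one *admissible* if $w(y+z)\,w(y-z)$ is a positive semidefinite kernel in the angles $y,z$. The next lemma shows that one Fourier coefficient of such a weight suffices for the comparison.

**Lemma 2.** *For every $s>0$ there are $\gamma<1$ and $\rho>0$ such that, if $w$ is admissible and $\hat w(1)\ge\gamma$, the kernel $v_s(y+z)\,[\rho+w(y-z)]$ is positive semidefinite.*

*Proof.* In the Fourier basis, the kernel $f(y+z)h(y-z)$ has the matrix

$$
M[f,h]_{mn}=\hat f\Big(\frac{m-n}2\Big)\,\hat h\Big(\frac{m+n}2\Big)
$$

for $m-n$ even, and zero otherwise. The $2\times2$ minor of $M[w,w]$ on the indices $n\pm1$ gives

$$
\hat w(n+1)\,\hat w(n-1)\ge\hat w(1)^2\,\hat w(n)^2 .
$$

By induction, $\gamma^{n^2}\le\hat w(n)\le1$.

Define $u$ by $\hat u(k)=e^{-sk^2/2}/\hat w(k)$. These bounds and dominated convergence show that $u\to v_s$ uniformly as $\gamma\to1$, at a rate independent of $w$. Choose $\gamma\ge e^{-s/2}$ so close to one that $u\ge\rho$, where $\rho=\frac12\min v_s>0$.

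On each parity class, $M[v_s,w]$ is the entrywise product of $M[w,w]$ with the Toeplitz matrix $\hat u((m-n)/2)$. The latter is at least $\rho$ times the identity. Schur's product theorem gives

$$
M[v_s,w]\ge\rho\,\mathrm{diag}\,\hat w(n).
$$

The matrix $M[v_s,1]$ has only the entries $\hat v_s(n)$ at positions $(n,-n)$, so

$$
M[v_s,1]\ge-\mathrm{diag}\,\hat v_s(n).
$$

Since $\hat v_s(n)\le\gamma^{n^2}\le\hat w(n)$, the sum $M[v_s,w]+\rho M[v_s,1]$ is positive semidefinite. ∎

**Proof of the algebraic decay in (iii).** Fix $\omega$ and an auxiliary constant $\alpha_0\le\alpha$. Set $B=0$. Lower $A$ to $2\alpha_0a_*^2$ in good cells and to zero elsewhere. On each interval $[k,k+1]$, split the line $\varphi_j$ into three strands of stiffness $\alpha_0/3$. The first joins $(j,k)$ to $(j,k+1)$ and is kept only if that edge is good. The other two are attached only at time $k$ and carry the couplings to the left and to the right. Untie the signs except as needed along the retained strands of good cells.

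The sign $\mu$ is constant along each of these strands. Integrating them out leaves a nearest-neighbor model for the angles $\Theta$ on the good edges. Its weights are $v_{3/(2\alpha_0)}$ in the time direction and

$$
w(\theta)\propto\mathbb E_0\exp\Big(2\alpha_0a_*^2\int_0^1\cos(\theta+W_t)\,dt\Big) \tag{10}
$$

in the space direction. Here $W$ is a Brownian motion started at zero, with variance $3t/\alpha_0$.

Both weights are admissible. For $v_s$, the matrix $M[v_s,v_s]_{mn}=e^{-sm^2/4}e^{-sn^2/4}$ has rank one on each parity class. For Eq. (10), take two independent copies $W,W'$. The processes $W^\pm=(W\pm W')/2$ are independent and have the same law, and

$$
\cos(y+z+W)+\cos(y-z+W')=2\cos(y+W^+)\cos(z+W^-).
$$

Expanding the exponential writes the kernel as a positive combination of terms $f(y)f(z)$.

By Laplace's method, both weights concentrate at $\theta=0$ as $\alpha_0\to\infty$. Given $s$, we can therefore fix $\alpha_0$ so that Lemma 2 applies to both.

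For a set $X$ of edges in a finite box, let $\mathcal Z_X$ and $\mathcal G_X(x)$ be the partition function and two-point function with these weights on $X$ and no other bonds. By Ginibre's inequality, $\mathcal G_X$ increases with $X$. It vanishes unless both $0$ and $x$ touch $X$. Equation (4) and (P) give, for any $p<1$ and large $\alpha$,

$$
G(x)\ge a_*^2\,\mathbb E_p\,\mathcal G_X(x), \tag{11}
$$

where $\mathbb E_p$ refers to independent percolation.

We pass from quenched to annealed dilution by a device of Dario and Garban [10]. Give $X$ a probability proportional to $\rho^{\#\{e\notin X\}}\mathcal Z_X$. Let $w_{\max}$ bound both weights. An edge is then present with conditional probability at most $w_{\max}/(w_{\max}+\rho)$, and we take this number as $p$. The right side of Eq. (11) is thus at least $a_*^2$ times the annealed average of $\mathcal G_X$. That average is the two-point function $\tilde G$ of the undiluted model with edge weights $\rho+w_e$.

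Finally, duplicate variables. Write the angles of this last model as $y-z$, and those of the Villain model as $y+z$. Up to a positive normalization,

$$
\tilde G(x)-G_s^V(x)\propto\iint\sin(y_0-y_x)\sin(z_0-z_x)\prod_e v_s(\nabla_ey+\nabla_ez)\,[\rho+w_e(\nabla_ey-\nabla_ez)]\,dy\,dz .
$$

By Lemma 2 the product is a positive semidefinite kernel, so the integral is nonnegative. Letting the box grow gives

$$
G(x)\ge a_*^2\,G^V_s(x). \tag{12}
$$

The constants were chosen in the order $a_*$, $s$, $(\gamma,\rho)$, $\alpha_0$, $p$, $\alpha_1$. Small $s$ gives the lower bound in (iii). Since $G(0,t)\le e^{-\Delta_L|t|}$, where $\Delta_L$ is the gap in our units, it also gives $\Delta_L\to0$.

For the upper bound use $G\le\Gamma_1$ and the complex shift of McBryan and Spencer [16]. Shift $\varphi$ by $if$, with $f(x')=\lambda\max\{0,\ln[|x|/(1+|x'|)]\}$ and $\lambda\le1$. Then

$$
\Gamma_1(x)\le\exp\Big\{-\lambda\ln|x|+\alpha\sum_j\int\big[\dot f_j^2+2\cosh(f_j-f_{j+1})-2\big]dt\Big\}.
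$$

The second term in the exponent is at most $C\alpha\lambda^2(1+\ln|x|)$. Taking $\lambda$ to be a small multiple of $1/\alpha$ completes the proof of (iii). ∎

We turn to large interchain capacitance. The relative phase is then slow, while the mean phase may still fluctuate strongly.

**Proof of (iv).** We now use the original units and periodic imaginary time $\tau\in[0,\beta]$. The limit $\beta\to\infty$ is taken before $L\to\infty$. Let $e(J)$ be the ground-state energy per site of the infinite chain

$$
h_J=\frac{E_c}4\sum_jN_j^2-J\sum_j\cos(\varphi_j-\varphi_{j+1}),\qquad N_j=-i\,\partial/\partial\varphi_j .
$$

The function $e$ is Lipschitz, $e(0)=0$, and the energies per site of finite rings converge to it uniformly on bounded sets. The trial state $\exp[\lambda\sum_j\cos(\varphi_j-\varphi_{j+1})]$ has energy per site $E_c\lambda^2/4-J\lambda+O(\lambda^4,J\lambda^3)$. With $\lambda=2J/E_c$ this gives

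$$
e(J)\le-J^2/E_c+O(J^4). \tag{13}
$$

Suppose the relative phase $\eta_j=\theta_j^+-\theta_j^-$ is frozen at $\xi$ on even rungs and at $\zeta$ on odd rungs. The energy per rung is then

$$
V(\xi,\zeta)=e(2E_yu)-\frac{E_x}{2}(\cos\xi-\cos\zeta),\qquad u=\Big|\cos\frac{\xi-\zeta}2\Big| .
$$

At fixed $u$ its minimum is $e(2E_yu)-E_x\sqrt{1-u^2}$. This expression is not minimal at $u=1$, where the square root has infinite slope. By Eq. (13), it is not minimal at $u=0$ if $4E_y^2/E_c>E_x/2$, that is, if $\alpha^2>r/8$.

For $u<1$ the minimum at fixed $u$ requires $\xi+\zeta=\pi$ modulo $2\pi$. Every minimizer of $V$ therefore has $\sin\xi=\sin\zeta=\pm u\neq0$.

By compactness there are $u_0,g_0>0$ with two properties. First, $u\ge2u_0$ at all minimizers. Second, $V\ge\min V+g_0$ unless $\sin\xi$ and $\sin\zeta$ are both greater than $3u_0/2$ or both less than $-3u_0/2$. These constants can be chosen uniformly on a compact set of $\alpha$.

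Divide space-time into cells $\{j,j+1\}\times[k\tau_0,(k+1)\tau_0]$, with $\beta$ an even multiple of $\tau_0$. Call a cell *chiral* if $\chi\ge u_0$ throughout it or $\chi\le-u_0$ throughout it. Adjacent chiral cells have the same sign.

By the Markov property, the path measure is reflection positive through rungs and through the times $k\tau_0$. It is translation invariant in the other gauge, and these reflections act in the same way in both gauges. The chessboard estimate [17] therefore applies. For an event $\mathcal B$ in a cell, let $\mathfrak z(\mathcal B)$ be the probability that its reflected copy occurs in every cell, raised to the power one over the number of cells. Then the copies occur in $n$ prescribed cells with probability at most $\mathfrak z(\mathcal B)^n$, and $\mathfrak z$ is subadditive.

Fix $\delta<u_0/4$ and a finite $\delta$-net of pairs $(\xi,\zeta)$. A nonchiral cell belongs to one of the following two classes:

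- $\eta$ oscillates by more than $\delta$ on one of its two lines;
- the even and odd lines stay within $2\delta$ of $\xi$ and $\zeta$, for a net point with $V(\xi,\zeta)\ge\min V+g_0$.

Given the paths $\eta_j$, with winding numbers $m_j$, the integral over $\varphi$ is

$$
\mathrm{Tr}\Big[(-1)^{\sum_jm_jN_j}\,\mathcal T e^{-\int h_{J(\tau)}d\tau}\Big],\qquad J_j(\tau)=2E_y\cos\frac{\eta_j-\eta_{j+1}}2 . \tag{14}
$$

Expand this trace in the hopping terms, in the basis of charges. Its modulus is at most $\mathrm{Tr}\,e^{-\beta h_{J'}}$ if all $|J_j|\le J'$. It is at least $\mathrm{Tr}\,e^{-\beta h_{J'}}$ if all $m_j=0$ and all $J_j\ge J'\ge0$.

We bound the full partition function from below by confining each $\eta_j$ within $\delta$ of a minimizer with $\xi,\zeta\in(0,\pi)$. The kinetic operator of $\eta_j$ is $-(E_c/\kappa)\,\partial^2/\partial\eta_j^2$, so this confinement costs the Dirichlet energy $\pi^2E_c/(4\kappa\delta^2)$ per rung. The unconstrained free loop measure of $\eta_j$ has total mass tending to one as $\beta\to\infty$. Each event of the second class therefore satisfies

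$$
\mathfrak z\le\exp\Big\{-\tau_0\Big[g_0-C\delta-\frac{\pi^2E_c}{4\kappa\delta^2}-o(1)\Big]\Big\}, \tag{15}
$$

where $C$ depends only on $E_x$ and $E_y$, and $o(1)$ vanishes in the infinite-system limit.

For the first class, let $p_\kappa$ be the probability that a free path $\eta$ oscillates by more than $\delta$ in time $\tau_0$. The disseminated event imposes such an oscillation in every time interval on half of the lines. Omitting one interval on each of these lines removes the periodicity constraint, at a cost that disappears as $\beta\to\infty$. Since the Josephson energy per rung is bounded,

$$
\mathfrak z\le e^{2(2E_y+E_x)\tau_0}\,p_\kappa^{1/2}\,[1+o(1)]. \tag{16}
$$

At fixed $\delta$ and $\tau_0$, $p_\kappa\to0$ as $\kappa\to\infty$.

First choose $\delta$ with $C\delta<g_0/4$, then choose $\tau_0$ large, and then $\kappa$ large. Equations (15) and (16) make $\mathfrak z(\text{nonchiral})$ as small as we wish.

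Now apply the Peierls argument. If $0$ and $x$ are not joined by chiral cells, a connected set of nonchiral cells separates them, where diagonal contact is allowed. This set either contains or surrounds one of the two points, or winds around the torus and meets a fixed path between them. The number of connected sets of $n$ cells through a given cell grows at most exponentially in $n$. The first possibility thus has arbitrarily small probability, uniformly in $x$, and the probability of the second vanishes as $L\to\infty$. Hence $K(x)\ge u_0^2/2$. ∎

The regions established here are collected in Table I. The XY-Ising description of the ladder, obtained in Ref. [3] from an effective action, holds as the identity (3), and the chiral superconductor exists at every coupling ratio. With a large interchain capacitance the transition is double for $E_x<E_y/2$, although the data of Ref. [3] for $\kappa=1$ suggested a single transition at weak interchain coupling. The separation can be arbitrarily large, since $\liminf_{\kappa\to\infty}\alpha_s^2/\alpha_\chi^2\ge E_y/2E_x$.

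We have not proved that $\alpha_\chi<\alpha_s$ for $\kappa=1$ or for $r\ge1/2$, and we have not determined the universality class of either transition. On those questions the evidence remains numerical and field-theoretical [3–5].

**Table I.** Proved ground-state behavior of Eq. (1), with $\alpha=(E_y/E_c)^{1/2}$ and $r=E_x/E_y$.

| Phase | Sufficient condition | Phase correlation $G$ | Chiral correlation $K$ |
|---|---|---|---|
| Ordinary insulator | any $r,\kappa$; $\alpha$ small | exponential | exponential |
| Chiral insulator | $r/8<\alpha^2<1/16$; $\kappa$ large | exponential | long-range order |
| Chiral superconductor | any $r,\kappa$; $\alpha\ge\alpha_1(r,\kappa)$ | algebraic | long-range order |
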